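# A short proof of the sharp threshold for rainbow stackings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ma, Xiang and Yan located, to within $o(1)$, the number of colours at which $m$ random edge-colourings of $K_n$ acquire a rainbow stacking. We give a short, elementary and self-contained proof of their theorem. Recolouring two vertices replaces the cluster expansion, and the AM–GM inequality reduces the sum over tuples of permutations to a sum over one permutation.

## 1. Introduction

Let $\chi_1,\dots,\chi_m$ be independent uniformly random $r$-colourings of the edges of $K_n$. A *rainbow stacking* is a tuple $\sigma=(\sigma_1,\dots,\sigma_m)\in S_n^m$ such that, for every edge $e$, the colours
$$\chi_1(\sigma_1^{-1}e),\ \dots,\ \chi_m(\sigma_m^{-1}e)$$
are distinct. Write
$$N=\binom n2,\qquad R=\frac{mN}{2\log (n!)},\qquad c=\frac{2m-1}{6}.$$
As usual, "whp" means with probability tending to $1$ as $n\to\infty$.

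**Theorem 1** (Liu, Ma, Xiang and Yan [5]). *Fix $m\ge2$ and let $\omega=\omega(n)\to\infty$.*

*(a) If $r\le R+c-\omega/(\log n)^2$, then whp there is no rainbow stacking.*

*(b) If $r\ge R+c+\omega/(\log n)^2$, then whp there is a rainbow stacking.*

### Previous work

Alon, Defant and Kravitz [1] introduced the problem. They proved non-existence for $r\le R-\omega/(\log n)^2$ and existence for $r\ge R+2c+m/(2\log n)+\omega/(\log n)^2$. Theorem 1 closes this gap.

The only earlier proof of Theorem 1 that we know is the one in [5]. Like [1], it uses the second moment method, and it has two substantial parts.

1. It bounds the probability that two given tuples are both rainbow. This combines a triangle count with Fadnavis's expansion of the chromatic polynomial (see [3]), which rests on the bounds of Sokal [6] and Borgs [2] for complex chromatic roots.
2. It sums this bound over $S_n^m$. This takes seven lemmas, involving Kruskal's maximum spanning tree, an ordering of the defects of near-identity permutations, and a multivariate optimisation with the Gamma function.

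### What is new

We keep the second moment method and replace both parts.

1. We add the constraints of the second tuple one at a time, and bound the cost of each by recolouring two vertices. The costs telescope to a power of the exact probability that one tuple is rainbow (Lemma 3). The constant $c$ therefore plays no role in the second moment estimate.
2. We apply AM–GM to the $m$ stars of the complete graph on $\{1,\dots,m\}$. The relative permutations along a star are independent, so only an estimate for one random permutation is needed (Lemma 4).

No result from the cited papers is assumed. As a by-product, the argument also locates the threshold when $m=o(n/(\log n)^3)$ (Section 5).

From [1] we borrow the first moment argument, the auxiliary graph, the count of permutations by fixed points and 2-cycles, and the idea of averaging over the orders of the layers. Counting colourings by adding edges one at a time is a standard device; see Jerrum [4].

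### Notation

Throughout, $n$ is large and the constants in $O(\cdot)$ are absolute. Let $A_\sigma$ be the event that $\sigma$ is a rainbow stacking. For $r\ge m$, put
$$p=\mathbb P(A_\sigma)=\prod_{i=1}^{m-1}\Big(1-\frac ir\Big)^N,\qquad \mu=(n!)^{m-1}p .$$

For $\pi\in S_n$, let $w(\pi)$ be the number of edges of $K_n$ that $\pi$ maps to themselves. For $\sigma\in S_n^m$, put
$$w_{ij}=w_{ji}=w(\sigma_i\sigma_j^{-1}),\qquad \theta(\sigma)=\frac{1}{m(m-1)N}\sum_{i=1}^m\sum_{j\ne i}w_{ij}.$$
Thus $\theta(\sigma)N$ is the average of the $w_{ij}$ with $i\ne j$.

## 2. Two stackings

For a graph $H$, let $Q(H)$ be the probability that a uniformly random $r$-colouring of its vertices is proper.

**Lemma 2.** *Let $H$ have maximum degree at most $\Delta<r$. Let $u,v$ be distinct non-adjacent vertices whose common neighbourhood contains a clique of size $s\ge0$. Then*
$$Q(H+uv)\le\Big(1-\frac1{r-s}+\frac{\Delta^2}{(r-\Delta)^3}\Big)\,Q(H).$$

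*Proof.* Fix a proper colouring of $H-u-v$, and let $U$ and $V$ be the sets of colours on the neighbours of $u$ and of $v$. Put
$$t=r-|U\cap V|,\qquad a=|U\setminus V|,\qquad b=|V\setminus U|.$$
The clique gives $t\le r-s$. The degree bound gives $a,b\le\Delta$ and $t-a,\,t-b\ge r-\Delta$.

The colouring has $(t-a)(t-b)$ proper extensions to $H$. The proportion of them in which $u$ and $v$ get the same colour is
$$\frac{t-a-b}{(t-a)(t-b)}=\frac1t-\frac{ab}{t(t-a)(t-b)}\ge\frac1{r-s}-\frac{\Delta^2}{(r-\Delta)^3}.$$
Summing over the proper colourings of $H-u-v$ proves the lemma. ∎

**Lemma 3.** *Let $r\ge4m$ and $D=\exp(32m^4N/r^3)$. For every $\sigma\in S_n^m$,*
$$\mathbb P(A_{\mathrm{id}}\cap A_\sigma)\le D\,p^{\,2-\theta(\sigma)} .$$

*Proof.* View $\chi_1,\dots,\chi_m$ as one random colouring of the set $\{1,\dots,m\}\times E(K_n)$, and call $\{i\}\times E(K_n)$ *layer $i$*. Let $G_\sigma$ be the graph on this set formed by the $N$ disjoint cliques
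$$\{(1,\sigma_1^{-1}e),\dots,(m,\sigma_m^{-1}e)\},\qquad e\in E(K_n).$$
Then $Q(G_{\mathrm{id}})=p$ and $Q(G_{\mathrm{id}}\cup G_\sigma)=\mathbb P(A_{\mathrm{id}}\cap A_\sigma)$. Exactly $N-w_{ij}$ edges of $G_\sigma$ between layers $i$ and $j$ are missing from $G_{\mathrm{id}}$.

Start from $G_{\mathrm{id}}$ and add the missing edges one at a time: first those meeting layer $1$, then the remaining ones meeting layer $2$, and so on. All degrees stay below $2m$.

Suppose we are adding the edge $v_iv_j$, with $i<j$, of a clique $\{v_1,\dots,v_m\}$ of $G_\sigma$, where $v_k$ lies in layer $k$. All edges of $G_\sigma$ meeting layers $1,\dots,i-1$ are already present. So $v_1,\dots,v_{i-1}$ form a clique in the common neighbourhood of $v_i$ and $v_j$. By Lemma 2 with $s=i-1$ and $\Delta=2m\le r/2$, this step multiplies $Q$ by at most
$$q_i+\frac{32m^2}{r^3}\le q_i\exp\Big(\frac{64m^2}{r^3}\Big),\qquad\text{where } q_i=\frac{r-i}{r-i+1}\ge\frac12 .$$
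There are at most $m^2N/2$ steps, so
$$\mathbb P(A_{\mathrm{id}}\cap A_\sigma)\le D\,p\prod_{i<j}q_i^{\,N-w_{ij}}.\tag{1}$$

We could have processed the layers in any order. Hence (1) also holds with $w_{\rho(i)\rho(j)}$ in place of $w_{ij}$, for every $\rho\in S_m$. Taking the geometric mean of these $m!$ bounds replaces each exponent by $N(1-\theta(\sigma))$. The lemma follows, because the product telescopes:
$$\prod_{i<j}q_i^{\,N}=\prod_{j=2}^m(q_1\cdots q_{j-1})^N=\prod_{j=2}^m\Big(\frac{r-j+1}{r}\Big)^N=p. \qquad ∎$$

## 3. One permutation

**Lemma 4.** *Let $x\ge1$ satisfy $x^N=\varepsilon\, n!$ with $\varepsilon\le1$. If $\pi$ is uniform in $S_n$, then*
$$\mathbb E\,x^{w(\pi)}=1+O\Big(\frac{\log n}{n}+\varepsilon^{1/4}\Big).$$

*Proof.* Since $x\le n^{n/N}$, we have $x-1=O((\log n)/n)$.

If $\pi$ has $k$ fixed points and $t$ cycles of length two, then $w(\pi)=\binom k2+t$. These points and cycles can be chosen in $n!/(k!\,2^t\,t!\,(n-k-2t)!)$ ways, and the rest of $\pi$ in at most $(n-k-2t)!$ ways. So the pair $(k,t)$ occurs with probability at most $1/(k!\,t!)$, and
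$$0\le\mathbb E\,x^{w(\pi)}-1\le\sum_{k=0}^n\sum_{t\ge0}\frac{x^{\binom k2+t}-1}{k!\,t!}\le \mathrm e\,(\mathrm e^x-\mathrm e)+\mathrm e^x\sum_{k=2}^n\frac{x^{\binom k2}-1}{k!}.$$
The first term on the right is $O(x-1)$, and $\mathrm e^x=O(1)$. To bound the last sum, note that $\binom k2/N\le k^2/n^2$, so
$$x^{\binom k2}\le(\varepsilon\, n!)^{k^2/n^2}.\tag{2}$$

*Terms with $2\le k\le n/2$.* The function $y^{1/y}$ decreases for $y\ge3$, so (2) gives $x^{\binom k2}\le (n^{1/n})^{k^2}\le(2k)^{k/2}$. Since $x^a-1\le a(x-1)x^a$ for positive integers $a$, these terms total at most
$$(x-1)\sum_{k\ge2}\frac{k^2(2k)^{k/2}}{k!}=O(x-1).$$
The series converges because $k!\ge(k/\mathrm e)^k$.

*Terms with $k=n-j>n/2$.* Here $\frac14\le\frac{k^2}{n^2}\le1-\frac{3j}{2n}$. By (2) and $n!\ge(n/\mathrm e)^n$,
$$\frac{x^{\binom k2}}{k!}\le\varepsilon^{1/4}\,\frac{n!}{k!}\,(n!)^{-3j/(2n)}\le\varepsilon^{1/4}\,n^j\Big(\frac{\mathrm e}n\Big)^{3j/2}=\varepsilon^{1/4}\Big(\frac{\mathrm e^3}{n}\Big)^{j/2}.$$
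Summing over $j\ge0$ gives $O(\varepsilon^{1/4})$. ∎

## 4. Proof of Theorem 1

Decreasing $\omega$ only strengthens the theorem, so assume $\omega\le\log n$. If $r<m$ there is no rainbow stacking, so assume also $r\ge m$.

**The size of $\mu$.** Regard $\mu=\mu(r)$ as an increasing function of a real variable $r\ge m$. For $r\ge4m$, Taylor expansion gives
$$-\sum_{i=1}^{m-1}\log\Big(1-\frac ir\Big)=\binom m2\Big(\frac1r+\frac c{r^2}\Big)+O\Big(\frac{m^4}{r^3}\Big)=\frac{\binom m2}{r-c}+O\Big(\frac{m^4}{r^3}\Big).$$
We have $\binom m2N=(m-1)R\log(n!)$. Also $R\sim mn/(4\log n)$, so $m^4N/R^3=O(m(\log n)^3/n)=o(1)$. Hence, for $|\delta|\le m$,
$$\log\mu(R+c+\delta)=\frac{(m-1)\,\delta\log(n!)}{R+\delta}+o(1)=(4+o(1))\,\frac{m-1}{m}\,\delta(\log n)^2+o(1).\tag{3}$$
Take $\delta=\pm\omega/(\log n)^2$. By monotonicity, $\mu\to0$ in case (a) and $\mu\to\infty$ in case (b).

**Part (a).** If $\sigma$ is a rainbow stacking, then so is $(\sigma_1^{-1}\sigma_i)_{i\le m}$, whose first entry is the identity. A union bound over the $(n!)^{m-1}$ tuples of this form shows that a rainbow stacking exists with probability at most $\mu=o(1)$.

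**Part (b).** Let $Z$ be the number of rainbow stackings. Replacing each $\chi_i$ by $\chi_i\circ\tau_i^{-1}$ shows that $\mathbb P(A_\tau\cap A_\sigma)=\mathbb P(A_{\mathrm{id}}\cap A_{\sigma\tau^{-1}})$ for all $\sigma,\tau\in S_n^m$. So, with $\sigma$ uniform in $S_n^m$, Lemma 3 gives
$$\frac{\mathbb E Z^2}{(\mathbb EZ)^2}=\mathbb E_\sigma\,\frac{\mathbb P(A_{\mathrm{id}}\cap A_\sigma)}{p^2}\le D\;\mathbb E_\sigma\, p^{-\theta(\sigma)}.$$

Define $x\ge1$ by $x^{(m-1)N}=1/p$. Then $x^N=\varepsilon\,n!$, where $\varepsilon=\mu^{-1/(m-1)}\to0$. By the AM–GM inequality,
$$p^{-\theta(\sigma)}=\prod_{i=1}^m\Big(\prod_{j\ne i}x^{w_{ij}}\Big)^{1/m}\le\frac1m\sum_{i=1}^m\prod_{j\ne i}x^{w_{ij}}.$$
For each fixed $i$, the $m-1$ permutations $\sigma_i\sigma_j^{-1}$ with $j\ne i$ are independent and uniform, as one sees by conditioning on $\sigma_i$. Each product on the right therefore has expectation $(\mathbb E\,x^{w(\pi)})^{m-1}$. By Lemma 4 and $r\ge R$,
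$$\frac{\mathbb E Z^2}{(\mathbb EZ)^2}\le D\,\big(\mathbb E\,x^{w(\pi)}\big)^{m-1}\le\exp\Big(O\Big(\frac{m(\log n)^3}{n}+m\varepsilon^{1/4}\Big)\Big).\tag{4}$$
The right-hand side tends to $1$. By Cauchy–Schwarz, $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\to1$. ∎

## 5. A by-product: a growing number of layers

Question 6.1 of [5] asks for the threshold when $m\to\infty$. Since our implied constants are absolute, the same proof gives a partial answer.

**Corollary 5.** *Let $2\le m=m(n)=o(n/(\log n)^3)$ and $\omega\to\infty$. Then both parts of Theorem 1 hold with $\omega/(\log n)^2$ replaced by $\omega\, m\log m/(\log n)^2$.*

*Proof.* Again assume $\omega\le\log n$. Estimate (3) remains valid, because $m(\log n)^3/n=o(1)$ and $m/R=o(1)$. Apply it with $\delta=\pm\omega\, m\log m/(\log n)^2$, which satisfies $|\delta|\le m$, to get
$$\log\mu(R+c+\delta)=\pm(4+o(1))(m-1)\,\omega\log m .$$
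In case (a) this gives $\mu\to0$, and the union bound applies. In case (b) it gives $m\varepsilon^{1/4}\le m^{1-(1+o(1))\omega}\to0$, so the right-hand side of (4) tends to $1$. ∎
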